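\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}

\DeclareMathOperator{\pbeta}{Beta}
\DeclareMathOperator{\pgamma}{Gamma}
\DeclareMathOperator{\BP}{BP}
\DeclareMathOperator{\IG}{IG}
\DeclareMathOperator{\IV}{IV}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pick}{\mathcal{N}}
\newcommand{\cleq}{\mathrel{\leq_c}}
\newcommand{\sleq}{\mathrel{\leq_\ast}}

\title{Convex transform order of Pearson distributions\\ and operator monotone quantile maps}
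\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The convex transform order compares the skewness of two distributions through the increasing map that carries one onto the other. Arab, Oliveira and Wiklund determined this order within the Beta family. We determine it on the whole Pearson system, within and across types and without moment assumptions. The two tail indices decide the order, except within type IV, where the asymmetry parameter also enters. When two Pearson distributions are not ordered, the map between them has exactly one inflection point. Outside type IV we also characterise when this map is operator monotone. For Beta distributions sharing their first parameter, convexity improves to positivity of all derivatives. Consequences are given for the star-shaped order, for kurtosis orders, and for the probability of exceeding the mean.
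\end{abstract}

\section{Introduction}

Two distributions with distribution functions \(F\) and \(G\) can be compared in shape through the map \(G^{-1}\circ F\), whose graph is their quantile--quantile plot. Van Zwet \cite{VZ} proposed reading convexity of this map as an increase in skewness, and the resulting convex transform order is also a standard way of comparing ageing in reliability theory. Oja \cite{Oja} placed it in a hierarchy of orders defined by higher-order convexity, in which the next level describes kurtosis. General background is given by Shaked and Shanthikumar \cite{SS}.

Since quantile functions are seldom explicit, the order is hard to verify even for classical families. The Gamma family was ordered by van Zwet \cite{VZ}. For Beta distributions, Jeon, Kochar and Park \cite{JKP} obtained the weaker star-shaped order for certain integer parameters. The work closest to ours is that of Arab, Oliveira and Wiklund \cite{AOW}, who proved by an analysis of sign patterns that \(\pbeta(a,b)\) precedes \(\pbeta(a',b')\) exactly when \(a\geq a'\) and \(b\leq b'\), and deduced a comparison between Beta and Gamma distributions. Some heavy-tailed pairs have since been treated in the study of risks with infinite mean. Chen and Shneer \cite{CS} showed that the Fr\'echet distribution of index one precedes the Pareto distribution of index one, and M\"uller \cite{Mu} showed that the Cauchy distribution precedes both.

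All of these distributions belong to the Pearson system, as do the normal, Student, Fisher and inverse Gamma distributions. Our main result decides the convex transform order for every pair of Pearson distributions, and so contains each of the comparisons above. It is known from Parzen \cite{Pa} and Alzaid and Al-Osh \cite{AA} that the order constrains the tails. We show that on the Pearson system these constraints are also sufficient, with one explicit additional condition within type IV.

We also obtain conclusions stronger than convexity, and conclusions about pairs that are not ordered. To our knowledge these are new already for Beta distributions. The map between two unordered Pearson distributions has a single inflection point. This is the shape that Arriaza, Belzunce and Mart\'inez-Riquelme \cite{ABM} assume in their criteria for weaker transform orders, and that Eberl and Klar \cite{EK} use to compare the kurtosis of asymmetric distributions. Moreover, the map from \(\pbeta(a,b)\) to \(\pbeta(a',b')\) is operator monotone exactly when \(a\leq a'\) and \(b\leq b'\), and all its derivatives are positive when \(a=a'\) and \(b<b'\).

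The method is to continue the map to the upper half-plane. It is suggested by the Schwarz--Christoffel formula: for \(a+b<1\), the distribution function of \(\pbeta(a,b)\) maps the half-plane onto a triangle with base \([0,1]\) and base angles \(\pi a\) and \(\pi b\), and these triangles grow with \(a\) and \(b\). To cover all parameters we use a flow of holomorphic maps, an idea going back to Loewner \cite{Lo}. In a related spirit, Uchiyama \cite{Uc} and Pedersen \cite{Pe} showed that inverses of Euler's gamma function extend to the half-plane. Our proofs do not use the theorem of \cite{AOW}, but for type IV we borrow from that paper the reduction to the zeros of a cubic.

Section~\ref{sec:prel} fixes definitions and Section~\ref{sec:main} states the results. Section~\ref{sec:cons} draws some consequences, and Section~\ref{sec:proofs} contains the proofs. The facts we need about Pick functions are gathered in Appendix~\ref{sec:app}.

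\section{Preliminaries}\label{sec:prel}

Every distribution in this paper has a density that is smooth and positive on an open interval, called its support, and zero elsewhere. Unless stated otherwise, \(P\) and \(Q\) have distribution functions \(F\) and \(G\) and densities \(f\) and \(g\). The \emph{quantile map from \(P\) to \(Q\)} is the function \(h=G^{-1}\circ F\) on the support of \(P\). We call \(P\) and \(Q\) \emph{equivalent} if \(h\) is affine. If \(X\sim P\), the \emph{reflection} \(-P\) is the distribution of \(-X\).

\begin{definition}[Transform orders]
We write \(P\cleq Q\) if the quantile map \(h\) from \(P\) to \(Q\) is convex. When both supports have left end-point \(0\), we write \(P\sleq Q\) if \(h(x)/x\) is non-decreasing. These are the \emph{convex transform order} and the \emph{star-shaped order}.
\end{definition}

The Pearson densities are those for which \(f'/f\) is a polynomial of degree at most one divided by a polynomial of degree at most two. As usual, truncations are excluded, so we take the classical list as our definition.

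\begin{definition}[Pearson distributions and tail indices]
A \emph{Pearson distribution} is one that is equivalent to an entry of the table below, or to the reflection of an entry. Here \(a,b,\nu>0\) and \(\mu\in\R\). The \emph{tail indices} \(\gamma_-\) and \(\gamma_+\) are as listed; they are preserved by equivalence and interchanged by reflection.
\begin{center}
\begin{tabular}{lllcc}
\toprule
Distribution & Density, up to a constant & Support & \(\gamma_-\) & \(\gamma_+\)\\
\midrule
\(\pbeta(a,b)\) & \(x^{a-1}(1-x)^{b-1}\) & \((0,1)\) & \(-1/a\) & \(-1/b\)\\
\(\pgamma(a)\) & \(x^{a-1}e^{-x}\) & \((0,\infty)\) & \(-1/a\) & \(0\)\\
Beta prime \(\BP(a,b)\) & \(x^{a-1}(1+x)^{-a-b}\) & \((0,\infty)\) & \(-1/a\) & \(1/b\)\\
Inverse Gamma \(\IG(b)\) & \(x^{-b-1}e^{-1/x}\) & \((0,\infty)\) & \(0\) & \(1/b\)\\
Normal & \(e^{-x^2/2}\) & \(\R\) & \(0\) & \(0\)\\
Type \(\IV(\nu,\mu)\) & \((1+x^2)^{-(\nu+1)/2}e^{\mu\arctan x}\) & \(\R\) & \(1/\nu\) & \(1/\nu\)\\
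\bottomrule
\end{tabular}
\end{center}
\end{definition}

The tail indices are the extreme value indices of the two tails. We count the Student distributions, for which \(\mu=0\), as being of type IV. Outside type IV, each pair \((s,t)\) with \(\min(s,t)\leq0\) is the pair \((\gamma_-,\gamma_+)\) of exactly one Pearson distribution up to equivalence. We denote it by \(P_{s,t}\).

It is convenient to allow infinite parameters, with \(1/\infty=0\). We let \(\pbeta(\infty,\infty)\) be the standard normal distribution and put
\[
\pbeta(a,\infty)=\BP(a,\infty)=\pgamma(a),\quad \pbeta(\infty,b)=-\pgamma(b),\quad \BP(\infty,b)=\IG(b).
\]
If the infinite parameters are replaced by \(n\), then suitable increasing affine images of the resulting distributions converge weakly to the ones just defined as \(n\to\infty\).

\begin{definition}[Operator monotonicity]
A real function \(h\) on an open interval \(I\) is \emph{operator monotone} if \(h(B)-h(A)\) is positive semidefinite whenever \(A\) and \(B\) are Hermitian matrices of the same size, with spectra in \(I\), such that \(B-A\) is positive semidefinite.
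\end{definition}

This property is preserved by composition and by pointwise limits. Finally, the \emph{Schwarzian derivative} of a smooth function with \(h'>0\) is \(Sh=h'''/h'-\frac32(h''/h')^2\).

\section{Main results}\label{sec:main}

We state four theorems, all proved in Section~\ref{sec:proofs}. By transitivity, the ordering of Beta distributions in \cite{AOW} reduces to changing one parameter at a time. It is therefore the case \(k=2\) of the first theorem.

\begin{theorem}\label{thm:abs}
Let \(0<a<a'<\infty\) and \(0<b<b'<\infty\). The quantile map from \(\pbeta(a,b)\) to \(\pbeta(a,b')\) has the form
\[
h(x)=\int_{[0,1]}\frac{x}{1-sx}\,\omega(ds)
\]
for a finite positive measure \(\omega\), and \(h^{(k)}>0\) on \((0,1)\) for every \(k\geq1\). The quantile map from \(\pbeta(a,b)\) to \(\pbeta(a',b)\) satisfies \((-1)^{k-1}h^{(k)}>0\) on \((0,1)\) for every \(k\geq1\).
\end{theorem}

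Operator monotonicity is governed by the absolute values of the tail indices.

\begin{theorem}\label{thm:op}
Let \(P\) and \(Q\) be Pearson distributions, neither of type IV, and let \(h\) be the quantile map from \(P\) to \(Q\). The following are equivalent:
\begin{enumerate}[(i),nosep]
\item \(h\) is operator monotone;
\item \(Sh\geq0\) on the support of \(P\);
\item \(|\gamma_-(P)|\geq|\gamma_-(Q)|\) and \(|\gamma_+(P)|\geq|\gamma_+(Q)|\).
\end{enumerate}
\end{theorem}

The equivalence does not extend to type IV: the map from the Cauchy to the uniform distribution satisfies (iii) but has negative Schwarzian derivative. The remaining two theorems cover the whole system, and the first of them is our main result.

\begin{theorem}\label{thm:main}
Let \(P\) and \(Q\) be Pearson distributions, not both of type IV. Then \(P\cleq Q\) if and only if
\begin{equation}\label{eq:cond}
\gamma_-(P)\geq\gamma_-(Q)\quad\text{and}\quad\gamma_+(P)\leq\gamma_+(Q).
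\end{equation}
Within type IV, \(\IV(\nu,\mu)\cleq\IV(\nu',\mu')\) if and only if \(\nu=\nu'\) and \(\mu\leq\mu'\). In all cases, if \(P\cleq Q\) and \(P\) is not equivalent to \(Q\), then the quantile map satisfies \(h''>0\) throughout the support of \(P\).
\end{theorem}

Write \(P\prec Q\) if \(\gamma_-(P)<\gamma_-(Q)\) and \(\gamma_+(P)<\gamma_+(Q)\). By Theorem~\ref{thm:main}, two Pearson distributions are incomparable under \(\cleq\) exactly when \(P\prec Q\) or \(Q\prec P\). The last theorem describes these pairs.

\begin{theorem}\label{thm:infl}
Let \(P\prec Q\) be Pearson distributions and let \(h\) be the quantile map from \(P\) to \(Q\). Then \(h''\) has exactly one zero in the support of \(P\). This zero is simple, and \(h''\) is negative to its left and positive to its right.
\end{theorem}

\section{Some consequences of the main results}\label{sec:cons}

For \(a<a'\), Theorem~\ref{thm:op} shows that the quantile map from \(\pgamma(a)\) to \(\pgamma(a')\), whose concavity is van Zwet's result, is a positive operator monotone function on \((0,\infty)\). In other words, it is a complete Bernstein function. Taking \(P\) uniform in the same theorem shows that the quantile function of \(\pbeta(a,b)\), with \(a,b\in(0,\infty]\), is operator monotone exactly when \(a,b\geq1\). This includes the normal quantile function.

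\subsection{Star-shaped and kurtosis orders}

The two transform orders were shown in \cite{AOW} to agree on the Beta family. The same holds for all four families whose support starts at the origin.

\begin{corollary}
Let each of \(P\) and \(Q\) be a Beta, Gamma, Beta prime or inverse Gamma distribution, as in the table. Then \(P\sleq Q\) if and only if \eqref{eq:cond} holds.
\end{corollary}

\begin{proof}
A convex map with limit \(0\) at the origin is star-shaped, so sufficiency follows from Theorem~\ref{thm:main}. For necessity, let \(q\) be the quantile function of either distribution. Integrating the limits for \(q''/q'\) in Lemma~\ref{lem:tails} below gives \(q(u)=u^{-\gamma_-+o(1)}\) as \(u\to0\), and
\[
q(u)=(1-u)^{-\max(\gamma_+,0)+o(1)},\qquad \frac{q'(u)}{q(u)}=(1-u)^{-1-\min(\gamma_+,0)+o(1)}
\]
as \(u\to1\). Suppose that \(G^{-1}/F^{-1}\) is non-decreasing. It is bounded near \(0\), so \(\gamma_-(P)\geq\gamma_-(Q)\). It is bounded away from zero near \(1\), so \(\max(\gamma_+(P),0)\leq\max(\gamma_+(Q),0)\). Its logarithmic derivative is non-negative, so \(\min(\gamma_+(P),0)\leq\min(\gamma_+(Q),0)\). Adding the last two inequalities completes the proof.
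\end{proof}

For \(k\geq2\), the order \(P\leq_kQ\) of Oja \cite{Oja} means that \(h^{(k)}\geq0\). Eberl and Klar \cite{EK} study \(\leq_3\) as a kurtosis order, together with the weaker relation \(P\leq_{gs}Q\), which asks that \(h\) be first concave and then convex, either part being allowed to be empty.

\begin{corollary}
Any two Pearson distributions are comparable under \(\leq_{gs}\). If \(a\leq a'\) and \(b\leq b'\), then \(\pbeta(a,b)\leq_k\pbeta(a',b')\) for every odd \(k\geq3\), and for every \(k\geq2\) if \(a=a'\).
\end{corollary}

\begin{proof}
The first claim combines Theorems~\ref{thm:main} and~\ref{thm:infl}. The second follows from Theorem~\ref{thm:op} with formula \eqref{eq:rep} of the appendix, and from Theorem~\ref{thm:abs}.
\end{proof}

\subsection{Probabilities of exceedance}

Van Zwet \cite{VZ} observed that the probability of exceeding the mean decreases along the convex transform order. This was applied to Beta distributions in \cite{AOW}, and it now applies to every Pearson family with finite mean. We record the case of Fisher's distribution.

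\begin{corollary}
Let \(X_{m,n}\) have the \(F\) distribution with \(m\) and \(n\) degrees of freedom. The distribution of \(X_{m,n}\) precedes that of \(X_{m',n'}\) under \(\cleq\) if and only if \(m\geq m'\) and \(n\geq n'\). The probability \(\mathbb{P}(X_{m,n}\geq\E X_{m,n})\) is strictly increasing in \(m>0\) and in \(n>2\).
\end{corollary}

\begin{proof}
The distribution of \(X_{m,n}\) is equivalent to \(\BP(m/2,n/2)\), so Theorem~\ref{thm:main} gives the first claim. If \(X\sim P\) and \(Y\sim Q\) have finite means and \(h''>0\), then \(h(\E X)<\E Y\) by Jensen's inequality, so \(F(\E X)<G(\E Y)\).
\end{proof}

For infinite means, M\"uller \cite{Mu} proved that if the Cauchy distribution precedes \(P\) under \(\cleq\), then every convex combination of independent variables with distribution \(P\) stochastically dominates \(P\). He calls such \(P\) \emph{super-Cauchy}. As the Cauchy distribution is \(\IV(1,0)\), Theorem~\ref{thm:main} identifies the Pearson members of this class.

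\begin{corollary}
A Pearson distribution is super-Cauchy if and only if it is equivalent to \(\BP(a,b)\) or \(\IG(b)\) with \(b\leq1\), or to \(\IV(1,\mu)\) with \(\mu\geq0\).
\end{corollary}

\section{Proofs}\label{sec:proofs}

We compare distributions on the quantile scale. Put \(q=F^{-1}\) and \(\rho=f'/f\). For \(u=F(x)\) define
\begin{equation}\label{eq:mS}
m_P(u)=\frac{q''(u)}{q'(u)}=-\frac{\rho(x)}{f(x)},\qquad
S_P(u)=Sq(u)=m_P'(u)-\frac{m_P(u)^2}{2}=\frac{\rho(x)^2/2-\rho'(x)}{f(x)^2}.
\end{equation}
Both functions are invariant under equivalence, while \(m_{-P}(u)=-m_P(1-u)\) and \(S_{-P}(u)=S_P(1-u)\). The chain rule applied to \(G^{-1}=h\circ F^{-1}\) gives
\begin{equation}\label{eq:chain}
\frac{h''(x)}{h'(x)}=f(x)\bigl(m_Q(u)-m_P(u)\bigr),\qquad Sh(x)=f(x)^2\bigl(S_Q(u)-S_P(u)\bigr).
\end{equation}
In particular, \(P\cleq Q\) if and only if \(m_P\leq m_Q\) on \((0,1)\). The necessary conditions in our theorems come from the following lemma.

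\begin{lemma}\label{lem:tails}
For a Pearson distribution \(P\) with tail indices \(\gamma_-\) and \(\gamma_+\),
\begin{align*}
u\,m_P(u)&\to-(1+\gamma_-),& u^2S_P(u)&\to(1-\gamma_-^2)/2&&\text{as }u\to0,\\
(1-u)\,m_P(u)&\to1+\gamma_+,& (1-u)^2S_P(u)&\to(1-\gamma_+^2)/2&&\text{as }u\to1.
\end{align*}
\end{lemma}

\begin{proof}
By reflection and \eqref{eq:mS}, it suffices to show that \(\rho F/f\to1+\gamma_-\) and \(\rho'F^2/f^2\to\gamma_-(1+\gamma_-)\) at the left end-point of the support.

If \(\gamma_-=-1/a<0\), the end-point is finite and we place it at \(0\). Then \(x\rho\to a-1\), \(x^2\rho'\to1-a\) and \(F/(xf)\to1/a\). If \(\gamma_-=1/\nu>0\), then \(x\rho\to-\nu-1\), \(x^2\rho'\to\nu+1\) and \(F/(xf)\to-1/\nu\) as \(x\to-\infty\). The claim follows in both cases.

If \(\gamma_-=0\), we may take \(P\) to be normal, \(-\pgamma(b)\) or \(\IG(b)\). Then \(\rho(x)\) is \(-x\), \(1+(b-1)/x\) or \(x^{-2}-(b+1)/x\), respectively. In each case \(\rho'/\rho^2\to0\) and \(f/\rho\to0\) at the left end-point. Since \((f/\rho)'=f(1-\rho'/\rho^2)\), l'H\^opital's rule gives \(\rho F/f\to1\), and hence also \(\rho'F^2/f^2\to0\).
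\end{proof}

\subsection{Continuation to the half-plane}

Let \(\HH\) be the open upper half-plane. For a closed set \(K\subsetneq\R\), let \(\Pick(K)\) be the class of functions \(h\) holomorphic on \(\CC\setminus K\) such that \(h(\bar z)=\overline{h(z)}\) and \(\im h\geq0\) on \(\HH\). We say that a function on an interval belongs to \(\Pick(K)\) if it has an extension in this class. Powers and logarithms are always principal.

\begin{lemma}\label{lem:flow}
Let \(0<a<a'\leq\infty\) and \(0<b<\infty\). The quantile map
\begin{enumerate}[(i),nosep]
\item from \(\BP(a,b)\) to \(\BP(a',b)\) belongs to \(\Pick([-1,0])\);
\item from \(\BP(b,a)\) to \(\BP(b,a')\) belongs to \(\Pick((-\infty,-1])\);
\item from \(\pbeta(a,b)\) to \(\pbeta(a',b)\) belongs to \(\Pick((-\infty,0])\);
\item from \(\pbeta(b,a)\) to \(\pbeta(b,a')\) belongs to \(\Pick([1,\infty))\).
\end{enumerate}
\end{lemma}

\begin{proof}
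Assume first that \(a'<\infty\), and put \(\Omega=\CC\setminus[-1,0]\). For \(t\in[a,a']\) let \(F_t\) and \(f_t\) be the distribution function and density of \(\BP(t,b)\).

\medskip\noindent\emph{Step 1. The velocity of the quantiles.}
We have
\[
\partial_t\log f_t(x)=\kappa_t-\log(1+1/x),\qquad\text{where}\quad\kappa_t=\int_0^\infty\log(1+1/y)f_t(y)\,dy>0.
\]
Each curve \(t\mapsto F_t^{-1}(u)\) solves \(\dot x=v_t(x)\), where \(v_t=-\partial_tF_t/f_t\), that is,
\[
f_t(x)v_t(x)=\int_x^\infty\bigl(\kappa_t-\log(1+1/y)\bigr)f_t(y)\,dy=\int_0^x\bigl(\log(1+1/y)-\kappa_t\bigr)f_t(y)\,dy.
\]
Substitute \(y=x/s\) in the first integral and \(y=xs\) in the second. For \(z=x>0\) this gives
\begin{align}
v_t(z)&=z\int_0^1\bigl(\kappa_t-\log(1+s/z)\bigr)\frac{(1+1/z)^{t+b}}{(1+s/z)^{t+b}}\,s^{b-1}\,ds,\label{eq:A}\\
v_t(z)&=z\int_0^1\bigl(\log(1+sz)-\log z-\log s-\kappa_t\bigr)\frac{(1+z)^{t+b}}{(1+sz)^{t+b}}\,s^{t-1}\,ds.\label{eq:B}
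\end{align}
Formula \eqref{eq:A} extends \(v_t\) to a holomorphic function on \(\Omega\), jointly continuous in \((t,z)\), with \(v_t(\bar z)=\overline{v_t(z)}\). By the identity theorem, \eqref{eq:B} holds on \(\CC\setminus(-\infty,0]\).

\medskip\noindent\emph{Step 2. Growth.}
For \(|w|\leq1\) and \(0<s<1\) we have \(1-s\leq|1+sw|\leq2\), and therefore \(|1+w|\leq|1+sw|+(1-s)\leq2|1+sw|\). Use this with \(w=1/z\) in \eqref{eq:A} and with \(w=z\) in \eqref{eq:B}. We obtain a constant \(C\), independent of \(t\in[a,a']\), such that for \(z\in\Omega\)
\[
|v_t(z)|\leq C|z|\quad\text{if }|z|\geq1,\qquad |v_t(z)|\leq C|z|(1+|\log z|)\quad\text{if }|z|\leq1.
\]
By \eqref{eq:A}, the function \(w\mapsto wv_t(1/w)\) is holomorphic in the unit disc, with value \(c_t=\kappa_t/b>0\) at the origin. The Schwarz lemma then gives \(|v_t(z)-c_tz|\leq2C\) for \(|z|>1\). Hence \(p_t(z)=v_t(z)-c_tz\) is bounded on \([a,a']\times\Omega\).

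\medskip\noindent\emph{Step 3. Signs.}
The function \(p_t\) is real on \(\R\setminus[-1,0]\). If \(z\in\HH\) tends to \(x\in(-1,0)\), then \eqref{eq:B} gives
\[
\im p_t(z)\to-\pi x\int_0^1\Bigl(\frac{1+x}{1+sx}\Bigr)^{t+b}s^{t-1}\,ds>0.
\]
A bounded harmonic function on \(\HH\) is the Poisson integral of its boundary values, so \(\im p_t\geq0\) on \(\HH\). Consequently \(\im v_t>0\) on \(\HH\). Also \(v_t(x)<0\) for \(x<-1\), because the integrand in \eqref{eq:A} is then positive.

\medskip\noindent\emph{Step 4. The flow.}
Consider the equation \(\dot z=v_t(z)\) with \(z(a)=z_0\in\Omega\). By Step 2 and variation of constants, for as long as the solution exists,
\begin{equation}\label{eq:flow}
\Bigl|z(t)-z_0\exp\int_a^tc_r\,dr\Bigr|\leq C',
\end{equation}
with \(C'\) independent of \(z_0\) and \(t\). By Step 3 and symmetry, \(|\im z(t)|\) increases if \(z_0\notin\R\), and \(z(t)\) is real and decreasing if \(z_0<-1\). If \(z_0>0\), then \(z(t)=F_t^{-1}(F_a(z_0))\). In every case the solution stays in a compact subset of \(\Omega\), and so exists on all of \([a,a']\).

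Solutions depend holomorphically on the initial value. Thus \(j(z_0)=z(a')\) is a holomorphic map of \(\Omega\) into itself. It commutes with complex conjugation, maps each open half-plane into itself, and equals \(F_{a'}^{-1}\circ F_a\) on \((0,\infty)\). This proves (i).

\medskip\noindent\emph{Step 5. The remaining cases.}
By \eqref{eq:flow}, setting \(j(\infty)=\infty\) makes \(j\) a holomorphic self-map of the subset \(\Omega\cup\{\infty\}\) of the Riemann sphere. Let \(T(z)\) be \(1/z\), \(z/(1+z)\) or \(1/(1+z)\). These maps carry \(\BP(t,b)\) to \(\BP(b,t)\), \(\pbeta(t,b)\) and \(\pbeta(b,t)\), respectively. They carry \(\Omega\cup\{\infty\}\) onto the complements in \(\CC\) of \((-\infty,-1]\), \((-\infty,0]\) and \([1,\infty)\), respectively. The conjugate \(T\circ j\circ T^{-1}\) maps \(\HH\) into itself and extends the quantile map in (ii), (iii) or (iv), which proves these statements.

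Finally, the quantile maps for \(a'=\infty\) are pointwise limits of increasing affine functions of the quantile maps for finite \(a'\). Proposition~\ref{prop:closed} therefore covers that case.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abs}]
The first map belongs to \(\Pick([1,\infty))\) by Lemma~\ref{lem:flow}(iv), and it vanishes at \(0\). Its representation is \eqref{eq:rep} with \(x=0\). The second map belongs to \(\Pick((-\infty,0])\) by Lemma~\ref{lem:flow}(iii). Neither is affine, so Proposition~\ref{prop:pick}(i) gives the signs of the derivatives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:op}]
Loewner's theorem and Proposition~\ref{prop:pick}(ii) show that (i) implies (ii). By \eqref{eq:chain} and Lemma~\ref{lem:tails}, (ii) implies (iii).

Assume (iii). The map \(x/(1-x)\) carries \(\pbeta(a,b)\) to \(\BP(a,b)\), and \(-1/x\) carries \(\pbeta(\infty,b)\) to \(\IG(b)\). Taking reflections into account, every Pearson distribution outside type IV is thus the image of \(\pbeta(1/|\gamma_-|,1/|\gamma_+|)\) under an increasing M\"obius map with no pole in the support. Such maps and their inverses are operator monotone. We may therefore assume that \(P=\pbeta(a,b)\) and \(Q=\pbeta(a',b')\), with \(a\leq a'\leq\infty\) and \(b\leq b'\leq\infty\).

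If all parameters are finite, factor \(h\) through \(\pbeta(a',b)\). Both factors are operator monotone by Lemma~\ref{lem:flow}(iii), (iv) and Loewner's theorem. In general, replace each parameter by its minimum with \(n\), which preserves the two inequalities. After increasing affine normalisations the resulting distributions converge weakly to \(P\) and \(Q\). Their quantile maps are eventually defined on any given compact subset of the support of \(P\), and converge pointwise to \(h\). Hence \(h\) is operator monotone.
\end{proof}

\subsection{Convex transform ordering}

Write \(m_{s,t}\) for \(m_P\) when \(P=P_{s,t}\). We first treat the distributions outside type IV.

\begin{lemma}\label{lem:mono}
For each \(u\in(0,1)\), the value \(m_{s,t}(u)\) is strictly decreasing in \(s\) and strictly increasing in \(t\) on the set where \(\min(s,t)\leq0\).
\end{lemma}

\begin{proof}
Since \(m_{s,t}(u)=-m_{t,s}(1-u)\), it suffices to show that \(m_{s,t}>m_{s',t}\) when \(s<s'\). We may assume that \(s'\leq0\) or \(s\geq0\). None of the quantile maps below is affine, so Proposition~\ref{prop:pick}(i) gives strict inequalities.

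\smallskip\noindent\emph{Case 1. \(s'\leq0\) and \(t<0\).} The map from \(P_{s,t}\) to \(P_{s',t}\) has \(h''<0\) by Lemma~\ref{lem:flow}(iii).

\smallskip\noindent\emph{Case 2. \(s'\leq0\) and \(t\geq0\).} The map from \(P_{s,t}\) to \(P_{s',t}\) is operator monotone by Theorem~\ref{thm:op}. Its domain is unbounded above, so \(h''<0\).

\smallskip\noindent\emph{Case 3. \(s\geq0\).} The map from \(P_{s',t}\) to \(P_{s,t}\) is operator monotone by Theorem~\ref{thm:op}. Its domain is unbounded below, so \(h''>0\).

\smallskip
In each case \eqref{eq:chain} gives \(m_{s,t}>m_{s',t}\).
\end{proof}

For type IV we use, as in \cite{AOW}, the cubic numerator of \((\log(f/g))'\).

\begin{lemma}\label{lem:cubic}
Let \(Q=\IV(\nu',\mu')\), and let \(P\) be a Pearson distribution, not equivalent to \(Q\), whose tail indices both lie in \([0,1/\nu']\). If \(m_P(u)=m_Q(u)\) for some \(u\), then \(P\prec Q\) and \(S_P(u)<S_Q(u)\).
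\end{lemma}

\begin{proof}
We may assume that \(P\) is normal, or is one of \(\pm\IG(\nu)\) and \(\IV(\nu,\mu)\) with \(\nu\geq\nu'\). Let \((l,r)\) be its support and put \(x_0=F^{-1}(u)\). Replace \(Q\) by the equivalent distribution for which \(G(x_0)=u\) and \(g(x_0)=f(x_0)\). The hypothesis then says that \(g'(x_0)=f'(x_0)\).

Write \(f'/f=L_P/A_P\) and \(g'/g=L_Q/A_Q\). Here \(A_Q\) is a monic quadratic that is positive on \(\R\), and \(L_Q\) is linear with leading coefficient \(-(\nu'+1)\). In the normal case \(A_P=1\) and \(L_P=-x\). Otherwise \(A_P\) is a monic quadratic that is positive on \((l,r)\), and \(L_P\) is linear with leading coefficient \(-(\nu+1)\). On \((l,r)\) we have
\[
\Bigl(\log\frac fg\Bigr)'=\frac{W}{A_PA_Q},\qquad W=L_PA_Q-L_QA_P.
\]
The polynomial \(W\) has degree at most three and vanishes at \(x_0\). Its coefficient of \(x^3\) is \(-1\) in the normal case and \(\nu'-\nu\leq0\) otherwise. It is not identically zero, since that would give \(f=g\) on \((l,r)\), and so \(P=Q\).

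We claim that \(W\) has a zero in \((x_0,r)\). Note that
\begin{equation}\label{eq:mass}
\int_{x_0}^rf=1-u=\int_{x_0}^\infty g.
\end{equation}
If \(W<0\) on \((x_0,r)\), then \(f<g\) there, contradicting \eqref{eq:mass}. If \(W>0\) on \((x_0,r)\), then \(f>g\) there. For \(r=\infty\) this again contradicts \eqref{eq:mass}. For \(r<\infty\) we have \(P=-\IG(\nu)\), and it contradicts \(f(r-)=0<g(r)\). This proves the claim, and by reflection \(W\) also has a zero in \((l,x_0)\).

Thus \(W\) has degree exactly three, with negative leading coefficient. In particular \(\nu>\nu'\) unless \(P\) is normal, so \(P\prec Q\). Since \(x_0\) is the middle one of three distinct zeros, \(W'(x_0)>0\). By \eqref{eq:mS},
\[
S_Q(u)-S_P(u)=\frac{W'(x_0)}{A_P(x_0)A_Q(x_0)f(x_0)^2}>0.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:four}
For \(\nu>0\) and \(\mu<\mu'\) we have \(m_{-\IG(\nu)}<m_{\IV(\nu,\mu)}<m_{\IV(\nu,\mu')}<m_{\IG(\nu)}\) on \((0,1)\).
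\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cubic}, neighbouring functions in this chain never meet. Each of the three quantile maps therefore has a second derivative of constant non-zero sign, which we need only identify.

The map from \(\IV(\nu,\mu')\) to \(\IG(\nu)\) is strictly increasing and bounded below on \(\R\), so it is not concave. This gives the last inequality. The first follows by reflection, as \(-\IV(\nu,\mu)=\IV(\nu,-\mu)\).

For the middle inequality, let \(C_\mu\) be the normalising factor of the density of \(\IV(\nu,\mu)\). As \(x\to\infty\), the masses of \((x,\infty)\) and \((-\infty,-x)\) are asymptotic to \(C_\mu e^{\mu\pi/2}x^{-\nu}/\nu\) and \(C_\mu e^{-\mu\pi/2}x^{-\nu}/\nu\). The map \(h\) from \(\IV(\nu,\mu)\) to \(\IV(\nu,\mu')\) hence satisfies
\[
\lim_{x\to\pm\infty}\frac{h(x)}{x}=\Bigl(\frac{C_{\mu'}}{C_\mu}\Bigr)^{1/\nu}\exp\Bigl(\pm\frac{(\mu'-\mu)\pi}{2\nu}\Bigr).
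\]
The limit at \(+\infty\) is the larger one, so \(h\) is not concave.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \(P\cleq Q\), then \(m_P\leq m_Q\), and Lemma~\ref{lem:tails} gives \eqref{eq:cond}. When both distributions are of type IV this forces \(\nu=\nu'\), and Lemma~\ref{lem:four} then gives all the assertions for that case.

Now let \(P\) and \(Q\) be inequivalent, not both of type IV, and satisfy \eqref{eq:cond}. We show that \(m_P<m_Q\), which by \eqref{eq:chain} means \(h''>0\). If \(P=P_{s,t}\) and \(Q=P_{s',t'}\), then \(\min(s',t)\leq0\), and Lemma~\ref{lem:mono} gives \(m_{s,t}\leq m_{s',t}\leq m_{s',t'}\), with at least one inequality strict everywhere. If \(P=\IV(\nu,\mu)\) and \(Q=P_{s',t'}\), then \(t'\geq1/\nu\), so \(s'\leq0\). Lemmas~\ref{lem:four} and~\ref{lem:mono} give \(m_P<m_{0,1/\nu}\leq m_{s',t'}\). The case in which \(Q\) is of type IV follows by reflection.
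\end{proof}

\subsection{Uniqueness of the inflection point}

We shall show that \(m_Q-m_P\) has positive derivative at each of its zeros. We do this first when the two pairs of tail indices lie in a common closed coordinate quadrant.

\begin{lemma}\label{lem:quad}
Let \(P\prec Q\) be Pearson distributions with \(\gamma_-(P)\gamma_-(Q)\geq0\) and \(\gamma_+(P)\gamma_+(Q)\geq0\). If \(m_P(u)=m_Q(u)\), then \(S_P(u)<S_Q(u)\).
\end{lemma}

\begin{proof}
Up to reflection there are three cases.

\smallskip\noindent\emph{Case 1. All four indices are non-positive.}
The quantile map \(h\) is operator monotone by Theorem~\ref{thm:op}. It is not a M\"obius map, since \(Sh\equiv0\) would give \(S_P\equiv S_Q\), contrary to Lemma~\ref{lem:tails}. Hence \(Sh>0\) by Proposition~\ref{prop:pick}(ii), and \eqref{eq:chain} applies.

\smallskip\noindent\emph{Case 2. All four indices are non-negative.}
Both indices of \(Q\) are positive, so \(Q\) is of type IV and Lemma~\ref{lem:cubic} applies.

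\smallskip\noindent\emph{Case 3. Both distributions have \(\gamma_-\leq0\leq\gamma_+\).}
We may take \(P=\BP(a,b')\) and \(Q=\BP(a',b)\), with \(a<a'\leq\infty\) and \(b<b'\leq\infty\). Let \(M=\BP(a,b)\), and let \(x\) be its \(u\)-quantile. Let \(j\) and \(k\) be the quantile maps from \(M\) to \(Q\) and from \(M\) to \(P\). By Lemma~\ref{lem:flow}, \(j\in\Pick([-1,0])\) and \(k\in\Pick((-\infty,-1])\).

Let \(\xi\) and \(\eta\) be the random variables that Proposition~\ref{prop:pick}(ii) associates with \(j\) and \(k\) at \(x\), and put \(c=-1/(1+x)\). Then \(\xi\in[-1/x,c]\cup\{0\}\) and \(\eta\in[c,0]\), so
\[
\E[\xi(\xi-c)]\geq0\geq\E[\eta(\eta-c)].
\]
The first inequality is strict. Otherwise \(\xi\in\{c,0\}\) almost surely, so \(j\in\Pick(\{-1\})\), and \(j(y)/y\) has a finite positive limit as \(y\downarrow0\). Then \(G(y)/y^a\) has a finite positive limit as well, which is false because \(a'>a\).

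By \eqref{eq:chain}, the hypothesis \(m_P(u)=m_Q(u)\) says that \(j''/j'=k''/k'\) at \(x\), that is, \(\E\xi=\E\eta\). It follows that \(\Var\xi>\Var\eta\), that is, \(Sj(x)>Sk(x)\). Applying \eqref{eq:chain} to \(j\) and to \(k\) gives \(S_Q(u)>S_P(u)\).
\end{proof}

To pass between quadrants we insert intermediate distributions with the same value of \(m_P(u)\). Such level sets were used by Eberl and Klar \cite{EK} to make kurtosis comparisons transitive.

\begin{proof}[Proof of Theorem~\ref{thm:infl}]
By Lemma~\ref{lem:tails}, the function \(d=m_Q-m_P\) is negative near \(0\) and positive near \(1\). By \eqref{eq:mS}, at any zero \(u\) of \(d\) we have \(d'(u)=S_Q(u)-S_P(u)\). It suffices to show that this is positive, for then \(d\) has exactly one zero, that zero is simple, and \eqref{eq:chain} gives the theorem. Fix a zero \(u\).

The function \(t\mapsto m_{0,t}(u)\) is continuous on \(\R\). Away from \(t=0\) this is clear from \eqref{eq:mS}. For \(t=0\), let \(Z_b\sim\pgamma(b)\). The variables \((b-Z_b)/\sqrt b\) and \(\sqrt b\,(b/Z_b-1)\) represent \(P_{0,-1/b}\) and \(P_{0,1/b}\). By Stirling's formula, as \(b\to\infty\) their densities converge locally uniformly, together with their first derivatives, to the standard normal density. Their \(u\)-quantiles converge too, so continuity follows from \eqref{eq:mS}.

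Suppose that \(\gamma_-(P)<0<\gamma_-(Q)\). The strict form of Theorem~\ref{thm:main} gives
\[
m_{0,\gamma_+(P)}(u)<m_P(u)=m_Q(u)<m_{0,\gamma_+(Q)}(u).
\]
Hence \(m_{0,t}(u)=m_P(u)\) for some \(t\) strictly between \(\gamma_+(P)\) and \(\gamma_+(Q)\), and then \(P\prec P_{0,t}\prec Q\). By reflection, a pair whose right indices have strictly opposite signs can be split in the same way, by a distribution with right index \(0\).

Splitting at most twice, we obtain a chain \(P=R_0\prec\dots\prec R_n=Q\), with \(n\leq3\), in which all the values \(m_{R_i}(u)\) agree and each consecutive pair satisfies the hypotheses of Lemma~\ref{lem:quad}. That lemma gives \(S_{R_0}(u)<\dots<S_{R_n}(u)\), as required.
\end{proof}

\appendix

\section{Pick functions}\label{sec:app}

We use two classical theorems; see Donoghue \cite{Do} or Bhatia \cite[Section~V.4]{Bh}. \emph{Loewner's theorem} states that a real function on an open interval \(I\) is operator monotone if and only if it belongs to \(\Pick(\R\setminus I)\). \emph{Nevanlinna's representation} states that the members of \(\Pick(K)\) are exactly the functions
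\[
h(z)=\alpha+\beta z+\int_K\Bigl(\frac1{t-z}-\frac{t}{1+t^2}\Bigr)\sigma(dt),
\]
where \(\alpha\in\R\), \(\beta\geq0\), and \(\sigma\) is a positive measure on \(K\) with \(\int(1+t^2)^{-1}\sigma(dt)<\infty\).

Fix \(x\in\R\setminus K\), and let \(K_x\) be the compact set \(\{1/(t-x):t\in K\}\cup\{0\}\). Let \(\omega_x\) be the image of \((t-x)^{-2}\sigma(dt)\) under \(t\mapsto1/(t-x)\), with an added atom of mass \(\beta\) at \(0\). Subtracting \(h(x)\) from the representation gives
\begin{equation}\label{eq:rep}
h(z)=h(x)+\int_{K_x}\frac{z-x}{1-(z-x)s}\,\omega_x(ds),\qquad h^{(k)}(x)=k!\int_{K_x}s^{k-1}\,\omega_x(ds)\quad(k\geq1).
\end{equation}
Conversely, any real value \(h(x)\) and any finite positive measure on \(K_x\) define a member of \(\Pick(K)\) in this way. The following standard consequences are the ones used above.

\begin{proposition}\label{prop:pick}
Let \(h\in\Pick(K)\) be non-constant and let \(x\in\R\setminus K\). Then \(h'(x)>0\), and the following hold.
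\begin{enumerate}[(i),nosep]
\item Suppose that \(h\) is not affine. If \(K\subset(x,\infty)\), then \(h^{(k)}(x)>0\) for all \(k\geq1\). If \(K\subset(-\infty,x)\), then \((-1)^{k-1}h^{(k)}(x)>0\) for all \(k\geq1\).
\item If \(\xi\) has distribution \(\omega_x/h'(x)\), then \(h''(x)/h'(x)=2\E\xi\) and \(Sh(x)=6\Var\xi\). In particular \(Sh(x)\geq0\), with equality only if \(h\) is a M\"obius map.
\end{enumerate}
\end{proposition}

\begin{proof}
Everything is read off from \eqref{eq:rep}, once we note that \(h\) is constant if \(\omega_x=0\), affine if \(\omega_x\) is concentrated at \(0\), and a M\"obius map if \(\omega_x\) is a single atom.
\end{proof}

\begin{proposition}\label{prop:closed}
If \(h_n\in\Pick(K)\) converge pointwise to a real function \(h\) on an open interval \(I\subset\R\setminus K\), then \(h\) belongs to \(\Pick(K)\).
\end{proposition}

\begin{proof}
Fix distinct \(x,y\in I\). The function \(s\mapsto1/(1-(y-x)s)\) is continuous and positive on \(K_x\), and so is bounded below by a positive constant. Since \((h_n(y)-h_n(x))/(y-x)\) converges, the measures representing \(h_n\) in \eqref{eq:rep} have bounded masses. A weak limit point of these measures defines a member of \(\Pick(K)\) that agrees with \(h\) on \(I\).
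\end{proof}

\end{document}
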